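\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jv}{\langle v\rangle}
\def\d{\,\mathrm{d}}
\def\ddt{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[The Fokker-Planck equation for bosons]{The Fokker-Planck equation for bosons: measure data and optimal rates in 2D, and blow-up in higher dimensions}
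\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the 2D Fokker-Planck equation for bosons has a unique global mass-conserving classical solution for every finite non-negative measure as initial datum, and that this solution converges to equilibrium. We determine the optimal exponential rate without any symmetry assumption. It increases with the mass from $1$ to $2$, and equals $2$ beyond a finite threshold. The proofs use a sharp smoothing estimate and a logarithmic Sobolev inequality for the Bose-Einstein entropy, whose best constant turns out to be the same for all masses. We also prove the conjecture that in dimension $d\ge3$ every solution with supercritical mass blows up in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kaniadakis and Quarati \cite{KQ} proposed to describe the relaxation of a spatially homogeneous gas of bosons by the Bose-Einstein-Fokker-Planck (BEFP) equation
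\begin{equation}\label{befp}
\p_tf=\Delta f+\dv\big(vf(1+f)\big),\qquad t>0,\ v\in\R^d,\qquad f(0)=f_0 .
\end{equation}
Its equilibria are the Bose-Einstein distributions $f_\infty^\beta(v)=(\beta e^{|v|^2/2}-1)^{-1}$, $\beta\ge1$. The mass $m_c$ of $f_\infty^1$, called the critical mass, is finite exactly when $d\ge3$. Except in the last section we take $d=2$. The equilibrium of mass $m>0$ is then
\[
F=F_m:=f_\infty^\beta,\qquad \beta=(1-e^{-m/2\pi})^{-1}.
\]
With $S(s):=s\log s-(1+s)\log(1+s)$, the entropy and its dissipation are
\[
H(f)=\int\Big(\frac{|v|^2}2f+S(f)\Big)\d v,\qquad
D(f)=\int\frac{|\nabla f+vf(1+f)|^2}{f(1+f)}\d v .
\]

The equation was studied for $d=1$ in \cite{CRS}, and its fermionic counterpart in \cite{CLR}. Our starting point is the work of Ca\~nizo, Carrillo, Lauren\c{c}ot and Rosado \cite{CCLR}. They discovered that for $d=2$ a Hopf-Cole transformation linearizes the radial equation. In this way they solved it for radial measures and obtained the rate $e^{-t}$ for radial solutions. Without symmetry they proved global existence when $(1+|v|^\ell)f_0\in L^\infty$ for some $\ell>2$, and convergence to $F$, with no rate, when also $(1+|v|^\ell)f_0\in L^1$. Exponential convergence is known close to equilibrium \cite{NS} and, by recent work of Arnold, Pirner and Toshpulatov \cite{APT}, for data lying between two equilibria, with a rate depending on these two bounds. Both papers treat spatially inhomogeneous equations. Logarithmic Sobolev inequalities with a nonlinear mobility, on restricted classes of densities, appear in \cite{APT,LW}.

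Here we remove all assumptions on $f_0$ other than finite mass, and we find the optimal rates. Write $\jv=(1+|v|^2)^{1/2}$. We prove the following.
\begin{enumerate}
\item Every non-negative measure of mass $m$ is the initial datum of exactly one mass-conserving classical solution. It obeys the sharp bound
\[
\|f(t)\|_\infty\le\frac{e^{m/2\pi}-1}{1-e^{-2t}} .
\]
\item The inequality $D(f)\ge2\,(H(f)-H(F))$ holds for every mass, and for every mass the constant $2$ is optimal. This is the bosonic analogue of Gross's inequality \cite{Gross}.
\item If $\lambda=\lambda(m)$ is the spectral gap of the linearized equation, then
\[
\|f(t)-F\|_1\le C(m)\int\min\{1,e^{-\lambda t}\jv^\lambda\}\d f_0(v).
\]
Neither the rate nor the order of the moment can be improved. Moreover $\lambda(m)$ increases strictly from $1$ to $2$ on an interval $(0,m_*]$, and equals $2$ for $m\ge m_*$.
\end{enumerate}

For $d\ge3$ it has been conjectured that all solutions with $m>m_c$ blow up in finite time; see \cite{CCLR,APT}. Toscani \cite{Toscani} proved blow-up for large mass or small second moment. After a one-dimensional analogue was analysed in \cite{CHR}, Hopf \cite{Hopf} proved finite-time condensation in $d=3$ for data lying above a radial density of supercritical mass. We prove the conjecture for all $d\ge3$ and all data.

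Our analysis in 2D uses the variables
\begin{equation}\label{change}
f(t,v)=e^{2t}\,u\Big(\frac{e^{2t}-1}2,e^tv\Big).
\end{equation}
Calling the new time $t$ again, \eqref{befp} becomes
\begin{equation}\label{u}
\p_tu=\Delta u+\dv(xu^2),\qquad u(0)=f_0 .
\end{equation}
This equation is invariant under the mass-preserving scaling $u_\ell(t,x)=\ell^2u(\ell^2t,\ell x)$. Two observations take the place of the Hopf-Cole transformation. First, the integral of $\dv(xu^2)$ over $\{u>s\}$ depends only on $s$ and on the area of this set, so that symmetrization applies. Second, in polar coordinates $\rho=ru$ solves
\begin{equation}\label{rho}
\p_t\rho=\p_r^2\rho+r^{-2}\p_\theta^2\rho+\p_r(\rho^2)-\p_r(\rho/r).
\end{equation}
Away from the origin this is a two-dimensional viscous Burgers equation with variable coefficients. Measures are supercritical data for it, and we prove uniqueness by freezing the coefficients on thin annuli.

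Section~\ref{sec:change} contains the notion of solution and the smoothing estimate, Theorem~\ref{thm:smooth}. The entropy inequality is Theorem~\ref{thm:lsi} in Section~\ref{sec:entropy}. Well-posedness is Theorem~\ref{thm:wp} in Section~\ref{sec:wp}, and the optimal rate is Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. Section~\ref{sec:blowup}, which is independent of the others, proves the blow-up result, Theorem~\ref{thm:blowup}.

\section{The equation in self-similar variables}\label{sec:change}

We write $\mathcal M_+$ for the finite non-negative Borel measures on $\R^2$. Weak-$*$ convergence means convergence against $\mathcal C_c(\R^2)$.

\begin{dfn}[Solution to BEFP]\label{dfn}
Let $f_0\in\mathcal M_+$ have mass $m$. A \emph{solution} with datum $f_0$ is a non-negative function $f\in\mathcal C^1_t\mathcal C^2_v((0,\infty)\times\R^2)$ which satisfies the equation in \eqref{befp}, has mass $m$ for every $t>0$, and converges weakly-$*$ to $f_0$ as $t\to0$.
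\end{dfn}

Since the mass is constant, the initial datum is also attained against bounded continuous functions. Solutions to \eqref{u} are defined in the same way, and \eqref{change} is a bijection between the two classes. The equilibrium $F$ corresponds to $U(t+\frac12)$, where
\[
U(t,x)=U_m(t,x):=\frac1{2t}F_m\Big(\frac x{\sqrt{2t}}\Big)
\]
is a solution to \eqref{u} with datum $m\delta_0$.

If $f_0\ge0$ is a Schwartz function, then \cite[Proposition~4.1 and Theorem~4.2]{CCLR} give a global non-negative mass-conserving solution, with $\jv^\ell f$ bounded on $[0,T]\times\R^2$ for all $\ell$ and $T$. The drift $xu$ in \eqref{u} is then bounded. By local parabolic estimates \cite{LSU} the solution is smooth and stays in the Schwartz class, locally uniformly in $t\ge0$. We call these solutions \emph{regular}.

Throughout, $X:=x\cdot\nabla$. We fix a smooth radially non-increasing $\zeta$, equal to $1$ on $B_1$ and to $0$ outside $B_2$, and set $\zeta_R=\zeta(\cdot/R)$. Constants $C$ may depend on the mass.

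\begin{lem}\label{lem:contr}
For any two solutions $u,\tilde u$, the function $t\mapsto\|(u-\tilde u)_+(t)\|_1$ is non-increasing on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $0<s<t$. As $X\zeta_R\le0$ and the mass is conserved,
\[
\int_s^t\!\!\int u^2|X\zeta_R|=\int(u(t)-u(s))\zeta_R-\int_s^t\!\!\int u\Delta\zeta_R\longrightarrow0\qquad(R\to\infty).
\]
By Kato's inequality $w=(u-\tilde u)_+$ satisfies $\p_tw\le\Delta w+\dv(x(u+\tilde u)w)$. Test with $\zeta_R$, use $(u+\tilde u)w\le u^2$, and let $R\to\infty$.
\end{proof}

In particular, for each $s>0$, every solution is the limit in $L^\infty(s,\infty;L^1)$ of regular solutions of the same mass started at time $s$. We use this, followed by $s\to0$, to transfer estimates from regular solutions to all solutions.

The next proof is a version of the symmetrization method of Talenti \cite{Talenti} and Bandle \cite{Bandle}.

\begin{thm}[Sharp smoothing]\label{thm:smooth}
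Every solution to \eqref{u} of mass at most $m$ satisfies
\[
\int(u(t)-s)_+\d x\le\int(U_m(t)-s)_+\d x,\qquad t>0,\ s\ge0 .
\]
Consequently, for $1\le p\le\infty$,
\[
\|f(t)\|_p\le(1-e^{-2t})^{-1+1/p}\|F_m\|_p ,
\]
with equality for the solution corresponding to $U_m$. Here $\|F_m\|_\infty=e^{m/2\pi}-1$.
\end{thm}

\begin{proof}
We may assume that $u$ is regular. Call the two integrals $A(t,s)$ and $\bar A(t,s)$. The second one extends continuously by $\bar A(0,s)=m$. If the claim fails, then for some $\eps,T>0$ the function $A-\bar A-\eps t$ has a positive maximum on $[0,T]\times[0,\infty)$. It is attained at a point with $t>0$, $s>0$ and $A>0$.

The convex function $A(t,\cdot)$ is touched from above at $s$ by a $\mathcal C^1$ function, so it is differentiable there. Hence $|\{u=s\}|=0$ and $|\{u>s\}|=|\{U>s\}|=:V>0$. In particular $s<U(t,0)$, and $\bar A$ is smooth near $(t,s)$. At this point
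\[
\p_tA=-I+2s^2V,\qquad \p_t\bar A=-\bar I+2s^2V,
\]
where $I=-\int_{\{u>s\}}\Delta u$ and $\bar I=-\int_{\{U>s\}}\Delta U$. Since $U$ is radially decreasing, $\bar I\,\p_s^2\bar A=4\pi V$.

Let $\omega_h(\sigma)=h^{-2}(h-|\sigma-s|)_+$. As $h\to0$, the coarea formula and the isoperimetric and Cauchy-Schwarz inequalities give
\[
4\pi V-o(1)\le\Big(\int\omega_h(u)|\nabla u|\Big)^2\le\int\omega_h(u)|\nabla u|^2\int\omega_h(u).
\]
The first factor on the right tends to $I$, by integration by parts. The second equals $h^{-2}(A(t,s+h)+A(t,s-h)-2A(t,s))$, which is at most $\p_s^2\bar A+o(1)$ by maximality. Thus $I\ge\bar I$ and $\p_tA\le\p_t\bar A$. But maximality also gives $\p_tA\ge\p_t\bar A+\eps$, a contradiction.

The bounds for $1<p<\infty$ follow by integrating against $s^{p-2}\d s$, and the bound for $p=\infty$ by taking $s=U(t,0)$.
\end{proof}

Thus $u\le C/t$. By interior parabolic estimates, the solutions of mass at most $m$ form a relatively compact subset of $\mathcal C^\infty_{\rm loc}((0,\infty)\times\R^2)$.

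\section{The entropy inequality}\label{sec:entropy}

The integrand of $D(f)$ is understood to vanish where $f=0$, and $D(f)=\infty$ if $f\notin W^{1,1}_{\rm loc}$. Note that $S$ is convex and decreasing, $S\le0$, and $S'(F)=-|v|^2/2-\log\beta$. So if $f\ge0$ has mass $m$ and finite second moment, then $S(f)\in L^1$ and
\begin{equation}\label{bregman}
H(f)-H(F)=\int\big(S(f)-S(F)-S'(F)(f-F)\big)\d v ,
\end{equation}
with a non-negative integrand.

\begin{thm}[Logarithmic Sobolev inequality for bosons]\label{thm:lsi}
If $f\ge0$ has mass $m>0$ and finite second moment on $\R^2$, then
\[
D(f)\ge2\big(H(f)-H(F_m)\big).
\]
For no value of $m$ can $2$ be replaced by a larger constant.
\end{thm}

\begin{proof}
\step{Step 1: Rearrangement.} Assume $D(f)<\infty$. Multiply its integrand by $\zeta_R$, expand the square, and integrate the term $2v\cdot\nabla f$ by parts. Letting $R\to\infty$ we find that $\omega=\operatorname{arsinh}\sqrt f$ belongs to $H^1$ and that
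\begin{equation}\label{deficit}
D(f)-2H(f)=\int\big(4|\nabla\omega|^2+|v|^2f^2-2S(f)\big)\d v-4m .
\end{equation}
By the P\'olya-Szeg\H{o} and Hardy-Littlewood inequalities \cite{LL}, the right-hand side does not increase when $f$ is replaced by its symmetric decreasing rearrangement $f^*$.

Write $f^*(v)=\varphi(y)$ with $y=|v|^2/2$. Then $\varphi$ is non-increasing and locally absolutely continuous on $(0,\infty)$, with integral $a:=m/2\pi$. Hence $y\varphi(y)\to0$ at $0$ and at $\infty$, and $\int_0^\infty y\varphi'\d y=-a$. The right-hand side of \eqref{deficit} for $f^*$ therefore equals
\begin{equation}\label{deficit2}
4\pi\int_0^\infty\big(yL-y\varphi-S(\varphi)\big)\d y,\qquad L:=\frac{(\varphi'+\varphi(1+\varphi))^2}{\varphi(1+\varphi)} .
\end{equation}

\step{Step 2: A bound on each half-line.} Let $b(y)=\int_y^\infty\varphi$. Fix $y$ with $p:=\varphi(y)>0$, write $b=b(y)$, and set
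\[
c=\frac p{e^b-1},\qquad z(s)=\frac{c+s}{1+s}.
\]
Almost everywhere we have
\[
L+(c-1)\varphi+2\varphi'\big(\sqrt{z(\varphi)}-1\big)=\frac{\big(\varphi'+\varphi(1+\varphi)\sqrt{z(\varphi)}\big)^2}{\varphi(1+\varphi)}\ge0 .
\]
Integrate over $(y,\infty)$ and use $2(\sqrt z-1)\ge\log z$. This gives
\begin{align*}
\int_y^\infty L&\ge(1-c)b+(c+p)\log(c+p)-c\log c-(1+p)\log(1+p)\\
&=b+S(p)-p\log(1-e^{-b}),
\end{align*}
where we used $c+p=ce^b=p/(1-e^{-b})$.

\step{Step 3: Conclusion.} Integrate this bound over $\{y:\varphi(y)>0\}$. Since $\int b=\int y\varphi$ and $b'=-\varphi$,
\[
\int_0^\infty yL\ge\int_0^\infty\big(y\varphi+S(\varphi)\big)-\int_0^a\log(1-e^{-s})\d s .
\]
For the equilibrium one has $b=\log(1+\varphi)$, so that $b+S(\varphi)-\varphi\log(1-e^{-b})$ vanishes identically. The same integration then shows that
\begin{equation}\label{HF}
H(F)=2\pi\int_0^a\log(1-e^{-s})\d s\ge-\frac{\pi^3}3 .
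\end{equation}
Hence \eqref{deficit2} is at least $-2H(F)$, which is the inequality.

For optimality take $f_\eps=\eps^2F(\eps\,\cdot)$ and $E=\int|v|^2F$. As $\eps\to0$ we have $D(f_\eps)=E\eps^{-2}+O(1)$ and $2H(f_\eps)=E\eps^{-2}+O(|\log\eps|)$.
\end{proof}

Regular solutions satisfy $H(f(t))+\int_s^tD(f)=H(f(s))$. To justify this, replace $S(f)$ by $S(f+\eps)-S(\eps)$, differentiate, and let $\eps\to0$ by monotone convergence. By Theorem~\ref{thm:lsi} they obey
\begin{equation}\label{Hdecay}
H(f(t))-H(F)\le e^{-2t}\big(H(f_0)-H(F)\big).
\end{equation}
We deduce uniqueness for a Dirac mass at the origin by combining entropy and scaling, an idea used by Gallay and Wayne \cite{GW} for the vorticity equation.

\begin{cor}\label{cor:L1}
Every solution whose datum has mass $m>0$ and finite second moment satisfies
\begin{equation}\label{L1first}
\|f(t)-F\|_1^2\le16\pi(e^{m/2\pi}-1)\Big(\frac{\pi^3}3+\frac12\int|v|^2\d f_0\Big)e^{-2t}.
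\end{equation}
The only solution to \eqref{u} with datum $m\delta_0$ is $U_m$.
\end{cor}

\begin{proof}
We argue as in the Csisz\'ar-Kullback inequality \cite[Lemma~4.5]{CCLR}. By \eqref{bregman},
\[
H(f)-H(F)\ge\frac12\int_{\{f\le F\}}\frac{(F-f)^2}{F(1+F)}\ge\frac{\|f-F\|_1^2}{8\int F(1+F)},
\]
and $\int F(1+F)=2\pi F(0)=2\pi(e^{m/2\pi}-1)$. With \eqref{HF}, \eqref{Hdecay} and $S\le0$, this proves \eqref{L1first} for regular solutions.

For a general solution, test \eqref{u} with $R\gamma(|x|^2/R)$, where $\gamma$ is smooth and concave, $\gamma(s)=s$ near $0$, and $\gamma$ is constant near $\infty$. This is allowed because the mass is conserved. Letting $R\to\infty$ gives $\int|x|^2u(s)\le\int|x|^2\d f_0+4ms$. We can thus approximate at time $s$, with convergent second moments, and let $s\to0$.

If $f_0=m\delta_0$, then \eqref{L1first} gives $\|u(t)-U(t+\frac12)\|_1\le Ct^{-1/2}$. The rescaled solution $u_\ell$ has the same datum. Applying the bound to it at time $t/\ell^2$ gives $\|u(t)-U(t+\ell^2/2)\|_1\le C\ell t^{-1/2}$. Let $\ell\to0$.
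\end{proof}

\section{Global solutions with measure data}\label{sec:wp}

For $f_0\in\mathcal M_+$ with finite second moment we set $H(f_0)=\frac12\int|v|^2\d f_0+\int S(f_0^{\rm ac})$, where $f_0^{\rm ac}$ is the density of the absolutely continuous part.

\begin{thm}[Well-posedness]\label{thm:wp}
For every $f_0\in\mathcal M_+$ there is exactly one solution to \eqref{befp} in the sense of Definition~\ref{dfn}. Moreover:
\begin{enumerate}
\item If $f_{0,n}\to f_0$ weakly-$*$ with bounded masses, then $f_n\to f$ in $\mathcal C^\infty_{\rm loc}((0,\infty)\times\R^2)$.
\item Any two solutions satisfy $\|(f-\tilde f)_+(t)\|_1\le(f_0-\tilde f_0)_+(\R^2)$ for $t>0$.
\item If $f_0\ne0$ has finite second moment, then \eqref{Hdecay} holds.
\end{enumerate}
\end{thm}

We need three lemmas. An \emph{annulus} is a set $A=\{r_1\le|x|\le r_2\}$ with $0<r_1<r_2<\infty$. We write $G=\dv(xu^2)=r^{-1}\p_r(\rho^2)$. The first lemma rests on an integral substitute for Oleinik's one-sided estimate.

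\begin{lem}[Short-time estimates]\label{lem:short}
Let $u$ be a solution of mass at most $m$. Let $A$ be an annulus, $\kappa>0$ and $0<\tau\le1$. With constants depending only on $m$, $A$ and $\kappa$,
\begin{gather}
\int_\tau^{2\tau}\|G\|_1\d t\le C,\qquad\int_0^\tau\|\nabla u\|_1\d t\le C\tau^{1/2},\label{e1}\\
\int_0^\tau\!\!\int_Au^2\le C\tau^{1/4},\label{e2}\\
\int_\tau^1\!\!\int_A\big(|\nabla^2u|+|G|\big)\le C\tau^{-\kappa}.\label{e3}
\end{gather}
\end{lem}

\begin{proof}
By approximation and Fatou's lemma we may assume that $u$ is regular. The identity $\frac12\ddt\|u\|_2^2+\|\nabla u\|_2^2=\frac23\int u^3$ and the bound $u\le C/t$ give
\begin{equation}\label{energy}
\int_{\tau/2}^\infty\|\nabla u\|_2^2\d t\le C/\tau .
\end{equation}

\step{Step 1: Proof of \eqref{e1}.} Let $q=u+Xu$, so that $G=2uq$. Since $X\Delta=\Delta X-2\Delta$,
\[
\p_tq=\Delta q+2uXq+2q^2-2\Delta u .
\]
For $t>\tau/2$ put $K=1/(t-\tau/2)$ and $n=(-q-K)_+$. Then $n=0$ for $t$ close to $\tau/2$, and
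\[
\frac12\ddt\int n^2=-\int|\nabla n|^2-2\int\nabla n\cdot\nabla u+\int uX(n^2)-2\int nq^2+K^2\int n .
\]
Here $q=-(n+K)$ on $\{n>0\}$, and $\int uX(n^2)=-\int(u+q)n^2\le\int(n+K)n^2$. Therefore
\[
\frac12\ddt\int n^2\le\|\nabla u\|_2^2-\int n^3,
\]
and $\int_\tau^{2\tau}\!\int n^3\le C/\tau$ by \eqref{energy}. As $\int G=0$, we have $\|G\|_1=4\int uq_-\le4\int u(K+n)$. Also $\int_\tau^{2\tau}\!\int u^{3/2}\le C\tau^{1/2}$. H\"older's inequality now gives the first bound in \eqref{e1}.

By Duhamel's formula,
\[
\|\nabla u(t)\|_1\le C(t-\tau)^{-1/2}+C\int_\tau^t(t-s)^{-1/2}\|G(s)\|_1\d s .
\]
Thus $\int_\tau^{2\tau}\|\nabla u\|_1\le C\tau^{1/2}$. Summing over dyadic intervals gives the second bound.

\step{Step 2: Proof of \eqref{e2}.} We have $\int\sup_r\rho^2\d\theta\le\|G\|_1$. The function $M(\theta)=\int_{r_1}^{r_2}\rho\d r$ satisfies $\|M\|_1\le m$ and $\|M\|_\infty\le\|M\|_1+\|M'\|_1\le C(1+\|\nabla u\|_1)$. Hence
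\[
r_1\int_Au^2\le\int M\sup_r\rho\d\theta\le C\|G\|_1^{1/2}(1+\|\nabla u\|_1)^{1/2}.
\]
By \eqref{e1}, the integral of this over $(\tau,2\tau)$ is at most $C\tau^{1/4}$. Sum again over dyadic intervals.

\step{Step 3: Proof of \eqref{e3}.} Take $\xi\in\mathcal C_c^\infty(\R^2)$ equal to $1$ near $A$. Take $\eta\in\mathcal C_c^\infty(\tau/2,4\tau)$ equal to $1$ on $(\tau,2\tau)$, with $|\eta'|\le C/\tau$. Set
\[
g=(\p_t-\Delta)(\eta\xi u)=\eta\xi G+\eta'\xi u-\eta(2\nabla\xi\cdot\nabla u+u\Delta\xi).
\]
In space-time norms, $\|g\|_1\le C$ by \eqref{e1}, and $\|g\|_2\le C\tau^{-3/2}$ by \eqref{energy} and $u\le C/t$. For $1<p<2$, maximal $L^p$ regularity for the heat equation \cite{LSU} and interpolation give
\[
\|\nabla^2(\eta\xi u)\|_p\le C_p\|g\|_p\le C_p\tau^{-3(1-1/p)} .
\]
Take $p$ close to $1$, use H\"older's inequality on $(\tau,2\tau)\times A$, and sum over dyadic intervals. The term $|G|$ is covered by \eqref{e1}.
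\end{proof}

\begin{lem}[Compactness]\label{lem:comp}
Let $u_n$ be solutions with bounded masses, whose data converge weakly-$*$ to $f_0$. Then a subsequence converges in $\mathcal C^\infty_{\rm loc}((0,\infty)\times\R^2)$ to a solution with datum $f_0$.
\end{lem}

\begin{proof}
Only the datum and the mass of a limit $u$ need to be identified. Let $\varphi\in\mathcal C_c^\infty$ be constant near the origin. By \eqref{e2},
\[
\Big|\int\varphi\,u_n(t)-\int\varphi\d f_{0,n}\Big|\le C_\varphi t^{1/4},\qquad t\le1 .
\]
This bound passes to the limit. Such $\varphi$ are uniformly dense in $\mathcal C_c$, so $u$ has datum $f_0$. The same bound for $\varphi=\zeta$ and the rescaled solutions $(u_n)_R$ gives
\[
\Big|\int\zeta_Ru(t)-\int\zeta_R\d f_0\Big|\le C(t/R^2)^{1/4},\qquad t\le R^2 .
\]
Letting $R\to\infty$ shows that $u(t)$ has the mass of $f_0$.
\end{proof}

The last lemma concerns the equation with frozen coefficients on $\R\times\T$, where $\T=\R/2\pi\mathbb Z$:
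\begin{equation}\label{flat}
\p_t\sigma=\p_r^2\sigma+\nu\,\p_\theta^2\sigma+\p_r(\sigma^2),\qquad\nu>0 .
\end{equation}
As is classical, it generates a mass-preserving, $L^1$-contractive semigroup $T_t^\nu$ on non-negative functions in $L^1\cap L^\infty(\d r\d\theta)$. Define
\[
\|w\|_*=\sup\Big\{\int w\varphi\d r\d\theta:\ |\varphi|\le1,\ |\p_r\varphi|\le1\Big\}\le\|w\|_1 .
\]
By mollification, the supremum is the same over smooth and over measurable $\varphi$. We shall integrate in the direction of convection, as in the work of Escobedo, V\'azquez and Zuazua \cite{EVZ} and Carpio \cite{Carpio} on source-type solutions.

\begin{lem}\label{lem:flat}
Let $\sigma,\tilde\sigma\ge0$ be bounded, of mass at most $m$, and supported in $I\times\T$ for an interval $I$ of length at most $1$. Then
\[
\|T^\nu_t\sigma-T^\nu_t\tilde\sigma\|_*\le C\|\sigma-\tilde\sigma\|_*^{1/2},\qquad t\ge0,
\]
where $C$ depends only on $m$.
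\end{lem}

\begin{proof}
Put $e=\|\sigma-\tilde\sigma\|_*$, $V(r,\theta)=\int_{-\infty}^r\sigma$ and $M(\theta)=V(\infty,\theta)$. Define $\tilde V,\tilde M$ likewise. The test functions $\operatorname{sign}(M-\tilde M)$ and $\int_r^\infty1_I\operatorname{sign}(V-\tilde V)\d r'$ show that
\[
\int_\T|M-\tilde M|\le e,\qquad\int_{I\times\T}|V-\tilde V|\le e .
\]
For fixed $\theta$, let $Q,\tilde Q$ be the generalized inverses of $V,\tilde V$. For $\eps>0$ let
\[
\Gamma_\theta=\big\{\alpha\in(0,\min(M,\tilde M)):|Q(\alpha)-\tilde Q(\alpha)|\le\eps\big\}.
\]
Set $\sigma_1=\sigma1_{\{V\in\Gamma_\theta\}}$ and $\tilde\sigma_1=\tilde\sigma1_{\{\tilde V\in\Gamma_\theta\}}$. These are the images under $Q$ and $\tilde Q$ of Lebesgue measure on $\Gamma_\theta$. Since $\int_0^{\min(M,\tilde M)}|Q-\tilde Q|\d\alpha\le\int_I|V-\tilde V|\d r$, Markov's inequality gives
\[
\|\sigma-\sigma_1\|_1+\|\tilde\sigma-\tilde\sigma_1\|_1\le(1+2/\eps)e .
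\]

Let $V_1,\tilde V_1$ be the primitives in $r$ of $T_t^\nu\sigma_1$ and $T^\nu_t\tilde\sigma_1$. By construction,
\[
V_1(t,r-\eps,\theta)\le\tilde V_1(t,r,\theta)\le V_1(t,r+\eps,\theta)
\]
at $t=0$. All three functions are bounded solutions of $\p_tV=\p_r^2V+\nu\p_\theta^2V+(\p_rV)^2$ with $\p_rV$ bounded. By the maximum principle the inequalities persist for $t>0$. Hence
\[
\|T_t^\nu\sigma_1-T_t^\nu\tilde\sigma_1\|_*\le\|V_1(t)-\tilde V_1(t)\|_1\le2\eps m .
\]
By $L^1$-contraction, $\|T^\nu_t\sigma-T^\nu_t\tilde\sigma\|_*\le(1+2/\eps)e+2\eps m$. Take $\eps=\sqrt e$ and note that $e\le2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Existence follows from Lemma~\ref{lem:comp}, applied to the regular solutions with data
\begin{equation}\label{approx}
f_{0,n}=\eta_n*(1_{B_n}f_0),
\end{equation}
where $\eta_n$ is a standard sequence of mollifiers.

Let now $u,\tilde u$ be two solutions to \eqref{u} with datum $f_0$, and let $w=u-\tilde u$. By \eqref{e1} there are times $t_n\to0$ with
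\begin{equation}\label{tn}
\|\nabla u(t_n)\|_1+\|\nabla\tilde u(t_n)\|_1\le Ct_n^{-1/2}.
\end{equation}
In view of Lemma~\ref{lem:contr}, uniqueness follows once we show that $\|w(t_n)\|_1\to0$.

\step{Step 1: A weak estimate.} We claim that for smooth $\psi$ supported in a fixed annulus,
\begin{equation}\label{weak}
\Big|\int w(s)\psi\Big|\le Cs^{1/4}\big(\|\psi\|_\infty+\|X\psi\|_\infty\big),\qquad 0<s\le1 .
\end{equation}
Take $\xi\in\mathcal C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ on the annulus. Then $\xi w(t)\to0$ weakly-$*$ as $t\to0$, and
\[
(\p_t-\Delta)(\xi w)=\dv(xg_1)+g_2,
\]
where
\[
g_1=\xi(u^2-\tilde u^2),\qquad g_2=-(u^2-\tilde u^2)X\xi-2\nabla\xi\cdot\nabla w-w\Delta\xi .
\]
By Lemma~\ref{lem:short}, $\int_0^s(\|g_1\|_1+\|g_2\|_1)\le Cs^{1/4}$. The identity $Xe^{t\Delta}\psi=e^{t\Delta}X\psi-2t\Delta e^{t\Delta}\psi$ gives $\|Xe^{t\Delta}\psi\|_\infty\le\|X\psi\|_\infty+C\|\psi\|_\infty$. So \eqref{weak} follows from Duhamel's formula.

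\step{Step 2: Strong convergence on annuli.} Fix $A=\{r_1\le|x|\le r_2\}$. Let $t=t_n$ be small, and set
\[
\delta=t^{1/20},\qquad s=t^{16}.
\]
Choose a smooth $\chi:\R\to[0,1]$ supported in $[-\delta,\delta]$ and equal to $1$ on $[-\delta+\delta^2,\delta-\delta^2]$, with $|\chi'|\le C\delta^{-2}$ and $|\chi''|\le C\delta^{-4}$. For $c\in[r_1,r_2]$ let $\sigma^c=\chi(r-c)\rho$. By \eqref{rho}, $\sigma^c$ solves \eqref{flat} with $\nu=c^{-2}$ and the additional source
\begin{align*}
E^c={}&\chi(r^{-2}-c^{-2})\p_\theta^2\rho+(\chi-\chi^2)\p_r(\rho^2)\\
&-2\chi\chi'\rho^2-2\chi'\p_r\rho-\chi''\rho-\chi\p_r(\rho/r).
\end{align*}
Define $\tilde\sigma^c,\tilde E^c$ from $\tilde u$ in the same way, and put $e(c)=\int_s^t(\|E^c\|_1+\|\tilde E^c\|_1)$. All supports lie in a fixed annulus. We have $\int\chi\le2\delta$ and $\int(\chi-\chi^2)\le2\delta^2$, and $|r^{-2}-c^{-2}|\le C\delta$ on the support of $\sigma^c$. Use \eqref{e1} and \eqref{e3}, with $\kappa=1/640$, for the first line of $E^c$. Use \eqref{e1} and \eqref{e2} for the second line. The result is
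\begin{equation}\label{source}
\frac1\delta\int_{r_1}^{r_2}e(c)\d c\le C\delta s^{-\kappa}+C\delta^{-4}t^{1/4}\le Ct^{1/40}.
\end{equation}

Let $z=\sigma^c(t)-\tilde\sigma^c(t)$ and $\bar z=T_{t-s}^{\nu}\sigma^c(s)-T_{t-s}^\nu\tilde\sigma^c(s)$. Kato's inequality gives $\|z-\bar z\|_1\le e(c)$. By \eqref{weak}, $\|\sigma^c(s)-\tilde\sigma^c(s)\|_*\le C\delta^{-2}s^{1/4}$. Hence Lemma~\ref{lem:flat} gives $\|\bar z\|_*\le C\delta^{-1}t^2$. Finally $\|\p_rz\|_1\le Ct^{-1/2}$ by \eqref{tn}. If $J$ denotes mollification in $r$ at scale $t$, then
\begin{align*}
\|z\|_1&\le\|z-Jz\|_1+\|J\bar z\|_1+\|z-\bar z\|_1\\
&\le t\|\p_rz\|_1+Ct^{-1}\|\bar z\|_*+e(c)\le Ct^{1/2}+e(c).
\end{align*}
Integrate in $c$ and divide by $\delta$. Since $\int_{r_1}^{r_2}\chi(r-c)\d c\ge\delta/2$ for $r\in[r_1,r_2]$, \eqref{source} yields
\[
\|w(t_n)\|_{L^1(A)}\le Ct_n^{1/40}\longrightarrow0 .
\]

\step{Step 3: The origin and infinity.} Let $m_0=f_0(\{0\})$. As $\ell\to0$, the data of $u_\ell$ and $\tilde u_\ell$ converge weakly-$*$ to $m_0\delta_0$. By Lemma~\ref{lem:comp} and Corollary~\ref{cor:L1}, both $u_\ell(1)$ and $\tilde u_\ell(1)$ converge pointwise to $U_{m_0}(1)$, where $U_0=0$. Taking $\ell=\sqrt{t_n}$, Fatou's lemma gives
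\[
\liminf_n\int_{B_\eps}\min(u,\tilde u)(t_n)\ge m_0\qquad\text{for every }\eps\in(0,1).
\]
Now $|w|=u+\tilde u-2\min(u,\tilde u)$. Together with Step 2, this shows that
\[
\limsup_n\|w(t_n)\|_1\le2f_0(\{0<|x|\le\eps\})+2f_0(\{|x|\ge1/\eps\}).
\]
Letting $\eps\to0$ proves uniqueness.

\step{Step 4: The remaining assertions.} Point (1) follows from uniqueness and Lemma~\ref{lem:comp}. Point (2) follows from Lemma~\ref{lem:contr} for the data \eqref{approx} and Fatou's lemma. For (3), the masses and second moments of \eqref{approx} converge. Since $S$ is convex and decreasing, $\int S(f_{0,n})\le\int_{B_n}S(f_0^{\rm ac})$. Thus $\limsup H(f_{0,n})\le H(f_0)$. We pass to the limit in \eqref{Hdecay} by applying Fatou's lemma to \eqref{bregman}.
\end{proof}

\section{Asymptotic behavior}\label{sec:rate}

Set $N=F(1+F)$ and $b=(1+2F)v=-\nabla\log N$. The difference $w=f-F$ solves
\begin{equation}\label{w}
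\p_tw=\Delta w+\dv(bw)+\dv(vw^2).
\end{equation}
The adjoint of the linear part is $\cL=\Delta-b\cdot\nabla$, which is self-adjoint in $L^2(N\d v)$. The operator $-\cL$ is unitarily equivalent to a Schr\"odinger operator with potential $|v|^2/4+O(1)$, so its spectrum is discrete. Its first positive eigenvalue is
\[
\lambda(m)=\min\Big\{\int|\nabla h|^2N:\ \int hN=0,\ \int h^2N=1\Big\}.
\]

\begin{prp}[The spectral gap]\label{prp:gap}
There is $m_*\in(5\pi/2,7\pi)$ such that $\lambda(m)=2$ for $m\ge m_*$. On $(0,m_*]$ the function $\lambda$ is continuous and strictly increasing, with $\lambda(0+)=1$.
\end{prp}

\begin{proof}
We decompose into angular modes and write $y=r^2/2$. The radial function
\[
\phi=y-1+e^{-y}/\beta
\]
satisfies $-\cL\phi=2\phi$ and has exactly one zero. By Sturm's oscillation theorem, $2$ is the first positive radial eigenvalue. The lowest non-radial eigenvalue $\lambda_1(m)$ belongs to the first angular mode. It is the ground state energy of
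\[
\mathcal A_mg=-g''-\frac{g'}r+\frac g{r^2}+(1+2F_m)\,rg'\qquad\text{in }L^2(Nr\d r).
\]
Thus $\lambda=\min\{2,\lambda_1\}$. The Rayleigh quotient shows that $\lambda_1$ is continuous, because $N_{m'}/N_m\to1$ uniformly as $m'\to m$.

We use Barta's principle: if $g>0$ and $\mathcal A_mg>\mu g$ on $(0,\infty)$, then $\lambda_1(m)>\mu$. Indeed, for $\chi\in\mathcal C_c^\infty(0,\infty)$,
\[
\int\chi\,\mathcal A_m\chi\;Nr\d r-\int\frac{\mathcal A_mg}g\chi^2Nr\d r=\int g^2\big((\chi/g)'\big)^2Nr\d r\ge0,
\]
and one lets $\chi$ tend to the ground state $g_m>0$ in the form norm, using Fatou's lemma.

The choice $g=r$ gives $\lambda_1>1$. The Rayleigh quotient of $h=v_1$ gives
\[
\lambda_1(m)\le\frac{e^{m/2\pi}-1}{m/2\pi}.
\]
Hence $\lambda_1(0+)=1$ and $\lambda_1(5\pi/2)<2$.

Next, $(rNg_m')'=rN(r^{-2}-\lambda_1)g_m$, so $rNg_m'$ first increases and then decreases. It tends to $0$ at the origin, and along a sequence $r\to\infty$ because $g_m$ has finite energy. Hence $g_m'>0$. If $m'>m$, then $F_{m'}>F_m$, and so $\mathcal A_{m'}g_m>\lambda_1(m)g_m$. Thus $\lambda_1$ is strictly increasing.

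Finally, $g=\phi+\frac1{16}$ satisfies $\mathcal A_mg-2g=(g-y/4)/(2y)$, and
\[
g-\frac y4=\frac{3y}4+\frac{e^{-y}}\beta-\frac{15}{16}\ge\frac34\Big(\log\frac4{3\beta}-\frac14\Big).
\]
This is positive if $\beta<\frac43e^{-1/4}=1.038\ldots$ For $m=7\pi$ we have $\beta=1.031\ldots$, so $\lambda_1(7\pi)>2$. We define $m_*$ by $\lambda_1(m_*)=2$.
\end{proof}

\begin{thm}[Optimal rate of convergence]\label{thm:rate}
Let $m>0$ and $\lambda=\lambda(m)\in(1,2]$. There is $C=C(m)$ such that, for every $f_0\in\mathcal M_+$ of mass $m$,
\begin{equation}\label{rate}
\|f(t)-F\|_1\le C\int\min\{1,e^{-\lambda t}\jv^\lambda\}\d f_0(v),\qquad t>0 .
\end{equation}
The same bound holds for $\|f(t)-F\|_\infty$ when $t\ge1$. In particular $f(t)\to F$ in $L^1\cap L^\infty$ for every $f_0$, and the error is $O(e^{-\lambda t})$ if $f_0$ has a moment of order $\lambda$.

Conversely, there are a Schwartz function $f_0\ge0$ of mass $m$ and $c>0$ such that $\|f(t)-F\|_1\ge ce^{-\lambda t}$ for all $t>0$.
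\end{thm}

\begin{rem}
The order of the moment is also optimal. Let $f_0$ be smooth and radial, of mass $m$, and supported in $\{R\le|v|\le2R\}$. By \cite[Section~3]{CCLR} we have $f\le g$, where $g$ solves the linear Fokker-Planck equation with a datum of the same support and of mass $2\pi(e^{m/2\pi}-1)$. Given $t$, take $R=Ke^t$ with $K=K(m)$ large. The Gaussian formula for $g$ then shows that $\|f(t)-F\|_1\ge m$. So no bound $Ce^{-\lambda t}\int\jv^k\d f_0$ holds with $k<\lambda$. For the same reason no rate is uniform over all data of a given mass. In particular, the radial estimate \cite[Theorem~3.6]{CCLR} requires some decay of $f_0$.
\end{rem}

We first turn the spectral gap into a pointwise bound for $P_t=e^{t\cL}$.

\begin{lem}\label{lem:lin}
For $\varphi\in\mathcal C_c^\infty(\R^2)$ and $t>0$,
\[
|\nabla P_t\varphi(v)|\le C(1+t^{-1/2})\,e^{-\lambda t}\jv^{\lambda-1}\|\varphi\|_\infty .
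\]
\end{lem}

\begin{proof}
Let $\|\varphi\|_\infty=1$, $\psi=P_t\varphi$ and $z=|\nabla\psi|$. The field $b$ has bounded derivatives, so $z$ is bounded on bounded time intervals and the maximum principle applies. Moreover $\nabla b\ge(1-k)\,\mathrm{Id}$ with $k=2|v|^2N$. Hence
\begin{equation}\label{z}
\p_tz\le\cL z-(1-k)z\qquad\text{where }z>0 .
\end{equation}
For $t\le1$ and $C$ large, $tz^2+C\psi^2$ is a subsolution for $\p_t-\cL$. This proves the claim for $t\le1$.

Let $Z=r^{\lambda-1}-r^{\lambda-2}$. For $r\ge2$ we have $Z\ge\frac12$, $\Delta Z\le r^{\lambda-3}$ and $rZ'=(\lambda-1)Z+r^{\lambda-2}>0$. Therefore
\[
\cL Z-(1-k)Z+\lambda Z\le r^{\lambda-3}-r^{\lambda-2}+kZ\le0\qquad\text{for }r\ge R,
\]
if $R=R(m)\ge2$ is large. The $L^2(N\d v)$ distance from $\psi(t)$ to its mean is at most $Ce^{-\lambda t}$. By interior estimates, $z\le Ce^{-\lambda t}$ on $\overline{B_R}$ for $t\ge1$. Comparison in \eqref{z} now gives $z\le Ce^{-\lambda t}Z$ for $t\ge1$ and $r\ge R$.
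\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $W=\jv^\lambda$ and $w=f-F$. For $R\ge1$ we shall use the datum
\[
f_0^R=1_{B_R}f_0+f_0(B_R^c)\,\delta_0 ,
\]
which has mass $m$. By Theorem~\ref{thm:wp} its solution satisfies
\begin{equation}\label{trunc}
\|f(t)-f^R(t)\|_1\le2f_0(B_R^c).
\end{equation}
In Steps 1 and 2 the solution $f$ is regular.

\step{Step 1: Weighted and uniform bounds.} We have $v\cdot\nabla W\ge0$ and $\Delta W-v\cdot\nabla W\le-\lambda W+3\lambda$. Also $\p_tw=\Delta w+\dv(v(1+f+F)w)$. Using Kato's inequality for $w$, we get
\begin{equation}\label{mom}
\ddt\int fW\le-\lambda\int fW+3\lambda m,\qquad\ddt\int|w|W\le-\lambda\int|w|W+3\lambda\|w\|_1 .
\end{equation}
For $t\ge1$, Theorem~\ref{thm:smooth} gives $|w|\le C$. So for even $p\ge2$, \eqref{w} yields
\begin{align*}
\ddt\int w^p&=-\frac{4(p-1)}p\|\nabla w^{p/2}\|_2^2+(p-1)\int w^p\dv b+\frac{2p(p-1)}{p+1}\int w^{p+1}\\
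&\le-2\|\nabla w^{p/2}\|_2^2+Cp\int w^p .
\end{align*}
Since $\|w\|_1$ is non-increasing, Nash's iteration over $p=2^j$ (see \cite{FS}), applied to $e^{-Ct}w$, gives
\begin{equation}\label{nash}
\|w(t+1)\|_\infty\le C\|w(t)\|_1,\qquad t\ge1 .
\end{equation}
By approximation, \eqref{nash} holds for every solution.

\step{Step 2: Data with $\int f_0W\le4m$.} Apply \eqref{L1first} to $f^R$, with $R=e^{t/2}$, and use \eqref{trunc}. This gives $\|w(t)\|_1\le Ce^{-t/2}$.

Suppose that $\|w(t)\|_1\le Ce^{-\alpha t}$ for some $\alpha\in(0,\lambda)$ with $2\alpha\ne\lambda$. By \eqref{mom} and \eqref{nash}, $\int w(s)^2W\le Ce^{-2\alpha s}$ for $s\ge2$. For $\varphi\in\mathcal C_c^\infty$ and $t\ge t_0\ge0$, Duhamel's formula reads
\begin{equation}\label{duh}
\int w(t)\varphi=\int w(t_0)P_{t-t_0}\varphi-\int_{t_0}^t\!\!\int w(s)^2\,v\cdot\nabla P_{t-s}\varphi\d v\d s .
\end{equation}
Take $t_0=2$. As $\int w=0$, we may subtract the constant $P_{t-2}\varphi(0)$ in the first term. Lemma~\ref{lem:lin} then gives
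\[
\|w(t)\|_1\le Ce^{-\lambda t}+C\int_2^t\big(1+(t-s)^{-1/2}\big)e^{-\lambda(t-s)}e^{-2\alpha s}\d s\le Ce^{-\min\{2\alpha,\lambda\}t}.
\]
Starting from $\alpha=\lambda/5<1/2$, three applications yield $\|w(t)\|_1\le Ce^{-\lambda t}$, with $C$ depending only on $m$.

\step{Step 3: General data.} For a regular solution define $T\ge0$ by $me^{\lambda T}=\int f_0W$. By \eqref{mom}, $\int f(T)W\le4m$. Use Step 2 for $t\ge T$, and $\|w\|_1\le2m$ for $t\le T$. We obtain
\[
\|w(t)\|_1\le Ce^{-\lambda t}\int W\d f_0 .
\]
By mollification and Theorem~\ref{thm:wp}(1), this extends to compactly supported measures. Apply it to $f_0^R$ with $R=e^t$ and add \eqref{trunc}. This proves \eqref{rate}. The $L^\infty$ bound follows from \eqref{nash} for $t\ge2$, and from Theorem~\ref{thm:smooth} for $1\le t\le2$.

\step{Step 4: Optimality.} Choose $\varphi\in\mathcal C_c^\infty$ with $\int\varphi N=0$ which is not orthogonal to the eigenspace of $\lambda$. By the spectral theorem, $\int\varphi P_t\varphi\,N\ge c_0e^{-\lambda t}$ with $c_0>0$. Take $f_0=F+\eps N\varphi$ with $\eps>0$ small. Comparison with the equilibria $f_\infty^{\beta\pm C\eps}$ shows that $h=w/N$ satisfies $|h|\le C\eps$ for all times.

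Test \eqref{w} with $h\zeta_R^2$ and let $R\to\infty$. With norms taken in $L^2(N\d v)$, and since $|v|N$ is bounded and $\int hN=0$,
\begin{align*}
\frac12\ddt\|h\|^2&=-\|\nabla h\|^2-\int N^2h^2\,v\cdot\nabla h\\
&\le-\|\nabla h\|^2+C\eps\|h\|\|\nabla h\|\le-\frac{3\lambda}4\|h\|^2 .
\end{align*}
Hence $\int w^2W\le C\|h\|^2\le C\eps^2e^{-3\lambda t/2}$. Now \eqref{duh} with $t_0=0$ and Lemma~\ref{lem:lin} give
\[
\int w(t)\varphi\ge(c_0\eps-C\eps^2)e^{-\lambda t}.
\]
For small $\eps$ this is the required lower bound.
\end{proof}

\section{Blow-up in higher dimensions}\label{sec:blowup}

The mass in a ball, which is the key quantity for radial solutions in \cite{CCLR,Hopf}, satisfies a differential inequality even without symmetry. This is enough to prove blow-up. No decay at infinity is assumed in this section.

\begin{thm}[Blow-up for supercritical mass]\label{thm:blowup}
Let $d\ge3$, and let $f\ge0$ be a $\mathcal C^1_t\mathcal C^2_v$ solution of the equation in \eqref{befp} on $(0,\infty)\times\R^d$. Then $\int f(t)\le m_c$ for every $t>0$. In particular, no datum of mass larger than $m_c$ has a global non-negative classical solution.
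\end{thm}

\begin{proof}
The last assertion follows from the first by weak-$*$ lower semicontinuity of the mass. Suppose that the first one fails. After a shift in time, $f$ is classical up to $t=0$ and $\int f(0)>m_c$. Put
\[
\Phi(t,r)=\frac1{|\mathbb S^{d-1}|}\int_{B_r}f(t),\qquad a_c=\frac{m_c}{|\mathbb S^{d-1}|}.
\]
Integrate the equation over $B_r$ and apply Jensen's inequality to the spherical mean of $f^2$. This gives
\[
\p_t\Phi\ge\mathcal Q\Phi:=\mathcal Q_0\Phi+r^{2-d}(\p_r\Phi)^2,\qquad\mathcal Q_0:=\p_r^2+\Big(r-\frac{d-1}r\Big)\p_r .
\]

\step{Step 1: A supercritical mass stays in a fixed ball.} Choose $a>a_c$ and $R_0\ge\sqrt{d+1}$ with $\Phi(0,R_0)\ge a$. For $r\ge R_0$ we have $\mathcal Q_0(-1/r)\ge0$ and $\mathcal Q_0r<r$. Thus $a(1-R_0/r)-\eps e^tr$ is a strict subsolution for $\p_t-\mathcal Q_0$. It lies below $\Phi$ at $t=0$, at $r=R_0$ and for large $r$, hence for all $t\ge0$ and $r\ge R_0$. Let $\eps\to0$ and fix $R$ large. Then
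\[
\Phi(t,R)\ge a_1:=a(1-R_0/R)>a_c\qquad\text{for all }t\ge0 .
\]

\step{Step 2: A singular profile with positive inward flux.} For $\delta,\eta>0$ let
\[
k(r)=\delta r^{-5/2}+\eta r^{-d/2},\qquad\Theta(r)=\int_0^rs^{d-1}\big(f_\infty^1(s)+k(s)\big)\d s .
\]
The integral is finite because $d\ge3$. Since $f_\infty^1$ has zero flux and $1+2f_\infty^1=\coth(r^2/4)\ge4/r^2$,
\begin{align*}
\mathcal Q\Theta&=r^{d-1}\big(k'+r(1+2f_\infty^1)k+rk^2\big)\\
&\ge\eta^2+r^{d-1}\Big[\frac32\delta r^{-7/2}+\eta r^{-d/2-1}\Big(2\delta r^{-1/2}-\frac d2\Big)\Big].
\end{align*}
The bracket is positive for $r\le(4\delta/d)^2$. For fixed $\delta$ it is also positive on the rest of $(0,R]$ once $\eta$ is small. So we can choose first $\delta$ and then $\eta$ such that $\Theta(R)\le a_1$ and $\mathcal Q\Theta\ge\eta^2$ on $(0,R]$.

\step{Step 3: Comparison.} Let $T=2\Theta(R)/\eta^2$ and $\underline\Phi(t,r)=\Theta(r)-\Theta(R)+\eta^2t/2$. Then $\underline\Phi\le\Phi$ on the parabolic boundary of $[0,T]\times[0,R]$. At a positive maximum of $\underline\Phi-\Phi$ we would have $\p_r\Phi=\Theta'$ and $\p_r^2\Phi\ge\Theta''$, and so
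\[
\eta^2/2\ge\p_t\Phi\ge\mathcal Q\Phi\ge\mathcal Q\Theta\ge\eta^2,
\]
which is impossible. Hence $\Phi(T,r)\ge\Theta(r)\ge(2\eta/d)\,r^{d/2}$ on $(0,R]$. But $f(T)$ is bounded near the origin, so $\Phi(T,r)=O(r^d)$ as $r\to0$. This contradiction ends the proof.
\end{proof}

\end{document}
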